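\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\done}{\hfill$\diamond$\medskip}

\title{A Short Proof of the Wideband Expansion of Rate\\ at a Fixed Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Srikant determined the first two terms, in the inverse bandwidth, of the largest rate at which a prescribed error exponent can be met, and showed that QPSK attains both terms. In this paper, we give a short and self-contained proof of their results for AWGN channels and coherent Rayleigh-fading channels. The upper bound uses one Gaussian test channel and Chebyshev's inequality. The lower bound uses the random-coding bound at one value of its parameter. There is no optimization over input distributions, and no sphere-packing theorem is assumed. The argument also bounds the remainder, and shows that the finite-alphabet and peak constraints of the original theorems can be dropped.
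\end{abstract}

\section{Introduction}\label{sec:intro}

When a fixed power is spread over a growing bandwidth, many signaling schemes approach the same limiting rate. Verd\'u \cite{ver02} showed that they can be told apart by the next term of the expansion in the inverse bandwidth. From the point of view of capacity, QPSK attains the best possible second term, while BPSK loses a factor of two.

Wu and Srikant \cite{ws} proved that this remains true when the probability of error must decay with a prescribed exponent. For the additive white Gaussian noise (AWGN) channel with power $P$, $B$ complex symbols per second and exponent $Pz$, where $0<z<1/4$, they found the largest rate to be
\[
P(1-\sqrt z)^2-\frac{P^2(1-\sqrt z)^3}{2B}+o(1/B).
\]
They obtained a similar formula for coherent block fading.

Theirs is the only proof of these results that we know of. It starts from the random-coding and sphere-packing theorems, and expands Gallager's function uniformly over the input distribution and the parameter $\rho$, at the optimal power multiplier. Most of the work goes into the upper bound, which rests on estimates for the second and third moments of a mixture of powers of likelihood ratios.

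We avoid this work by bounding the error probability of a code directly. The true channel is compared with a Gaussian test channel of smaller gain and slightly larger noise. The comparison depends on a codeword only through its energy, so input distributions never enter. When the test channel is indexed by its gain rather than by $\rho$, the upper bound follows from two terms of the series for $\ln(1+u)$.

The tools are classical. The change of measure goes back to Shannon, Gallager and Berlekamp \cite{sgb67} and Haroutunian \cite{har68}; see \cite{ppv10} for the general use of auxiliary output laws. The test channels are those that trace out Shannon's sphere-packing exponent \cite{sha59}. They appear in the work of Nakibo\u{g}lu \cite{nak18,nak19}, and the formulas for their variances in terms of the gain are given by Tridenski and Somekh-Baruch \cite{tsb23}. The lower bound uses Gallager's inequality \cite{gal65} with QPSK, as in \cite{ws}, but we evaluate it through the standard integral for antipodal inputs (see, e.g., \cite{mdc26}). Our contribution is the resulting proof of the wideband theorems, including its extension to fading.

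Section~\ref{sec:model} sets up the two channels, and Section~\ref{sec:main} states the results. The AWGN results are proved in Section~\ref{sec:awgn} and the fading results in Section~\ref{sec:fading}. Section~\ref{sec:concl} concludes.

\section{Channel models and problem formulation}\label{sec:model}

We recall the models of \cite{ws} and rewrite each in real coordinates, so that BPSK and QPSK can be treated together.

\subsection{AWGN channels}

The channel $y=x+w$, with $w\sim\mathcal{CN}(0,1)$, is used $B$ times per second. A code of duration $N$ seconds and rate $R$ has $M=\lceil e^{NR}\rceil$ equiprobable codewords, each of energy at most $NP$. If $P_e(N,R)$ is the least error probability of such a code, the reliability function is
\[
E(R)=\lim_{N\to\infty}-\frac1N\ln P_e(N,R).
\]
Our lower bounds hold for the lower limit and our upper bounds for the upper limit, so the limit need not exist. Put
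\[
R(1/B)=\sup\{R:E(R)\ge Pz\},
\]
and let $R(0)$ and $\dot R(0)$ be the limits of $R(b)$ and $(R(b)-R(0))/b$ as $b\to0$.

\begin{define}
Fix $K_m,\alpha>0$. The class $\mathcal F(P)$ consists of the families $\{q_B\}$ of finitely supported input distributions with $\Ex|x|^2=P/B$ and $|x|\le K_m(P/B)^\alpha$. Such a family is called a signaling scheme.
\end{define}

BPSK is uniform on $\pm\sqrt{P/B}$, and QPSK is uniform on $\sqrt{P/(2B)}\,(\pm1\pm j)$. Both lie in $\mathcal F(P)$ whenever this class is nonempty, which we assume.

\begin{define}
Let $\tilde E$ and $\tilde R$ be the reliability function and the maximum rate when the input distribution is fixed to be $q_B$. The scheme is first-order optimal if $\tilde R(0)=R(0)$. It is second-order optimal if, in addition, $\dot{\tilde R}(0)=\dot R(0)$.
\end{define}

One may take $\tilde E$ to be the exponent of the best codes over the alphabet of $q_B$, or the random-coding exponent of $q_B$ with a power multiplier, with which \cite{ws} computes. The choice does not matter here. We use only that $\tilde E$ satisfies the random-coding bound (\ref{eq:rc}) below, and that it is achieved by power-constrained codes over that alphabet. Likewise, we use only that the reliability function under $\mathcal F(P)$ lies between $\tilde E$, for any scheme in the class, and the unrestricted reliability function.

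Multiplying by $\sqrt2$ and separating real and imaginary parts gives the real channel
\begin{equation}\label{eq:real}
y_i=x_i+w_i,\qquad w_i\sim\Nor(0,1),\qquad \sum_{i=1}^n x_i^2\le np=2NP,
\end{equation}
with $n=2BN$ and $p=P/B$. QPSK becomes \emph{antipodal signaling}, that is, independent uniform inputs $\pm\sqrt p$. For a BPSK code the imaginary parts of the output are independent noise and can be discarded. Thus BPSK is antipodal signaling on (\ref{eq:real}) with $n=BN$ and $p=2P/B$.

\subsection{Coherent fading channels}

Now $B$ is a fixed integer and the coherence bandwidth $W_c$ grows. Every $T_c$ seconds, $B$ blocks
\[
{\bf y}=H{\bf x}+{\bf w},\qquad {\bf x}\in\mathbb C^{W_cT_c},\qquad {\bf w}\sim\mathcal{CN}(0,I),
\]
are transmitted. The gains $H\sim\mathcal{CN}(0,1)$ are independent across blocks and known only to the receiver. Codes and $E(R)$ are defined as before. Following the normalization in \cite{ws}, we put $R(1/W_c)=\sup\{R:E(R)\ge z\}$.

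The class $\mathcal F^B_{W_c}(P)$ of \cite{ws} requires finite alphabets whose entries have modulus at most $K_mW_c^{-\alpha}$. The constants are understood to allow the full power $P$, so that the class contains BPSK and QPSK with independent entries of energy $P/(BW_c)$. Optimality of a scheme is defined as above.

The receiver can remove the phase of $H$. Each block then becomes
\begin{equation}\label{eq:realfading}
{\bf y}_i=h_i{\bf x}_i+{\bf w}_i\in\mathbb R^k,\qquad {\bf w}_i\sim\Nor(0,I),
\end{equation}
where $h_i^2$ is exponential with mean $1$. Along every codeword, the average of $\|{\bf x}_i\|^2$ is at most
\[
kp=2S,\qquad\mbox{where } S=PT_c/B.
\]
Here $k=2W_cT_c$ and $p=P/(BW_c)$, and QPSK is antipodal signaling. For BPSK, $k$ is halved and $p$ is doubled.

\section{Main results}\label{sec:main}

The four theorems below contain Theorems 1--4 of \cite{ws}, in the same order. The proofs are deferred to the next two sections.

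\subsection{AWGN channels}

\begin{theorem}\label{thm:awgn}
Let $0<z<1/4$. Whether the signaling is constrained by $\mathcal F(P)$ or only by its power,
\begin{equation}\label{eq:main}
R(1/B)=P(1-\sqrt z)^2-\frac{P^2(1-\sqrt z)^3}{2B}+O(B^{-2}).
\end{equation}
In particular, $R(0)=P(1-\sqrt z)^2$ and $\dot R(0)=-P^2(1-\sqrt z)^3/2$.
\end{theorem}

\begin{theorem}\label{thm:psk}
Let $0<z<1/4$. Every zero-mean scheme in $\mathcal F(P)$, and hence every scheme symmetric around $0$, is first-order optimal. QPSK is second-order optimal. BPSK is not, since it has $\dot{\tilde R}(0)=2\dot R(0)$.
\end{theorem}

\subsection{Coherent fading channels}

\begin{theorem}\label{thm:fading}
Let $S=PT_c/B$ and
\[
0<z<z^*=\frac B{T_c}\ln\Big(1+\frac S2\Big)-\frac P{4+2S}.
\]
Whether the signaling is constrained by $\mathcal F^B_{W_c}(P)$ or only by its power, $R(1/W_c)=R(0)+\dot R(0)/W_c+O(W_c^{-2})$, where
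\begin{align}
R(0)&=\max_{0<\rho\le1}\ \frac1\rho\left[\frac B{T_c}\ln\Big(1+\frac{\rho S}{1+\rho}\Big)-z\right],\label{eq:f0}\\
\dot R(0)&=-\frac{P^2}{B(1+\rho^*)(1+\rho^*+\rho^*S)^2},\label{eq:f1}
\end{align}
and $\rho^*$ is the unique maximizer in (\ref{eq:f0}).
\end{theorem}

\begin{theorem}\label{thm:fpsk}
For $0<z<z^*$, QPSK is second-order optimal. BPSK is first-order optimal, but has $\dot{\tilde R}(0)=2\dot R(0)$.
\end{theorem}

\subsection{Implications and discussion}

The finite-alphabet and peak constraints are used in \cite{ws} to apply the sphere-packing theorem and to control higher moments. Theorems~\ref{thm:awgn} and~\ref{thm:fading} show that peaky or continuous inputs improve neither coefficient.

For the AWGN channel, the unrestricted upper bound could also be obtained by quoting Shannon's theorem \cite{sha59} and expanding his exponent. Sections~\ref{sec:change} and~\ref{sec:upper} replace both the proof of that theorem and the expansion, in a form that carries over to fading. Since the upper and lower bounds are proved separately, we also never need to show that the rate exceeds the critical rate.

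\section{Proof of Theorem~\ref{thm:awgn} and Theorem~\ref{thm:psk}}\label{sec:awgn}

We work with the real channel (\ref{eq:real}). The aim is to show that, as $p\to0$, the quantity
\begin{equation}\label{eq:target}
P\left[(1-\sqrt z)^2-\tfrac12(1-\sqrt z)^3p+O(p^2)\right]
\end{equation}
is both an upper bound on the rate of arbitrary codes with exponent $Pz$ and a lower bound for antipodal signaling. There are three steps.
\begin{itemize}
\item[1.] A change of measure turns a test channel into an upper bound on $E(R)$.
\item[2.] A Gaussian test channel with gain close to $1-\sqrt z$ gives the upper bound.
\item[3.] The random-coding bound with $1/(1+\rho)=1-\sqrt z$ gives the lower bound.
\end{itemize}
Throughout the proofs, $t\in[0,1]$ is a parameter, $s=1-t$, and $Z$ is standard normal.

\subsection{A change of measure}\label{sec:change}

Let $W_x$ be the output density when the codeword $x$ is sent. In the next lemma the channel is fixed and $N\to\infty$.

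\begin{lemma}\label{lem:change}
For each $N$, let $G$ and $V_x$ be positive probability densities on the output space, where $G$ does not depend on $x$. Suppose that, under $V_x$ and uniformly over admissible codewords $x$, the variables $\ln(V_x/G)$ and $\ln(V_x/W_x)$ have means at most $NA+o(N)$ and $NL+o(N)$ respectively, and variances $o(N^2)$. Then $E(R)\le L$ for all $R>A$.
\end{lemma}
{\bf Proof:} Fix $0<\epsilon<R-A$. By Chebyshev's inequality, the set on which both $V_x\le e^{N(A+\epsilon)}G$ and $V_x\le e^{N(L+\epsilon)}W_x$ has $V_x$-probability $1-o(1)$. For a message with codeword $x$ and decoding region $\Omega$, split this set along $\Omega$ to get
\[
1-o(1)\le e^{N(A+\epsilon)}G(\Omega)+e^{N(L+\epsilon)}W_x(\Omega^c).
\]
The decoding regions are disjoint, so averaging over the messages gives
\[
1-o(1)\le e^{N(A+\epsilon)}/M+e^{N(L+\epsilon)}P_e .
\]
The first term on the right tends to $0$. Hence $E(R)\le L+\epsilon$, and $\epsilon$ is arbitrarily small. \done

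\subsection{The upper bound}\label{sec:upper}

Independently in each coordinate, take
\begin{equation}\label{eq:test}
V_x=\Nor(sx,\,1+stp),\qquad G=\Nor(0,\,1+sp).
\end{equation}
The divergence of $\Nor(m,u)$ from $\Nor(m',u')$ is $\frac12\big[\ln\frac{u'}u+\frac{u+(m-m')^2}{u'}-1\big]$. The two means in one coordinate are therefore
\begin{equation}\label{eq:div}
D(V_x\|G)=\frac p2\,r_t(p)+\frac{s^2(x^2-p)}{2(1+sp)},\qquad
D(V_x\|W_x)=\frac p2\,\lambda_t(p)+\frac{t^2(x^2-p)}2,
\end{equation}
where
\begin{align}
r_t(p)&=\frac1p\ln\frac{1+sp}{1+stp}=s^2-\tfrac12s^3(1+t)p+O(p^2),\label{eq:r}\\
\lambda_t(p)&=t-\frac1p\ln(1+stp)=t^2+\tfrac12s^2t^2p+O(p^2).\label{eq:l}
\end{align}
The error terms are uniform in $t\in[0,1]$ and $p>0$, because $|\ln(1+u)-u+u^2/2|\le u^3/3$ for $u\ge0$.

Sum (\ref{eq:div}) along a codeword. The terms in $x^2-p$ have a nonpositive sum by the power constraint, so the means are at most $NPr_t(p)$ and $NP\lambda_t(p)$. With $y=sx+\sqrt{1+stp}\,Z$, each log-likelihood ratio in one coordinate is a constant plus $c_1xZ+c_2Z^2$, where $c_1,c_2$ do not depend on $x$. The total variances are thus $O(\sum_i(1+x_i^2))=O(N)$. Lemma~\ref{lem:change} gives
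\begin{equation}\label{eq:conv}
E(R)\le P\lambda_t(p)\qquad\mbox{for all } R>Pr_t(p).
\end{equation}

The function $\lambda_t(p)$ is continuous in $t$ and runs from $0$ to $1$. For small $p$ we can therefore choose $t$ with $\lambda_t(p)=z-p^2$. By (\ref{eq:conv}), no rate above $Pr_t(p)$ has exponent $Pz$. By (\ref{eq:l}), $z=t^2(1+\frac12s^2p)+O(p^2)$. Since $z>0$ is fixed, this gives
\[
\sqrt z=t+\tfrac14s^2tp+O(p^2),\qquad (1-\sqrt z)^2=s^2-\tfrac12s^3tp+O(p^2).
\]
Comparing with (\ref{eq:r}), we find $r_t(p)=(1-\sqrt z)^2-\frac12s^3p+O(p^2)$. As $s=1-\sqrt z+O(p)$, this is the upper bound (\ref{eq:target}).

\subsection{The lower bound}\label{sec:lower}

Let $0<t\le1/2$ and $\rho=t/s$, so that $\rho\le1$ and $s=1/(1+\rho)$. For a memoryless channel used $\nu$ times per second, with an input $X$ that meets the power constraint in expectation, Gallager's bound reads
\begin{equation}\label{eq:rc}
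\tilde E(R)\ge\nu E_o-\rho R,\qquad E_o=-\ln\int\big(\Ex_X\,W_X(y)^s\big)^{1/s}dy.
\end{equation}
Its proof is recalled in Appendix~\ref{app:rc}.

\begin{lemma}\label{lem:cosh}
Fix $t\in(0,1/2]$. For the input $\pm\sqrt p$ on the real channel, $E_o=\frac p2\gamma(p)$, where $0\le\gamma\le1$ and, uniformly in $p>0$,
\[
\gamma(p)=t-\tfrac12s^2tp+O(p^2).
\]
\end{lemma}
{\bf Proof:} Since $W_x(y)=W_0(y)e^{xy-x^2/2}$,
\[
E_o=\frac p2-\ln\Ex f(\sqrt p\,Z),\qquad f(u)=\big(\cosh su\big)^{1/s}.
\]
Jensen's inequality gives $1\le f(u)\le\cosh u$, so $0\le\gamma\le1$. This settles the case $p\ge1$. Each derivative of $f$ is $f$ times a polynomial in $\tanh su$, so Taylor's theorem gives
\[
f(u)=1+\frac s2u^2+\Big(\frac{s^2}8-\frac{s^3}{12}\Big)u^4+O(u^6e^{|u|}).
\]
For $p\le1$, using $\Ex Z^4=3$, we obtain $\ln\Ex f(\sqrt p\,Z)=\frac12sp+\frac14s^2tp^2+O(p^3)$. \done

Now take $t=\sqrt z<1/2$. Here $\nu=2P/p$, so (\ref{eq:rc}) shows that antipodal signaling has exponent at least $Pz$ at the rate
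\[
\frac{P(\gamma(p)-z)}\rho=P\,\frac st\left[t-t^2-\tfrac12s^2tp+O(p^2)\right]=P\left[s^2-\tfrac12s^3p+O(p^2)\right].
\]
This is the lower bound (\ref{eq:target}).

\subsection{BPSK and QPSK}

With $p=P/B$, the two bounds show that QPSK and unrestricted codes both satisfy (\ref{eq:main}). The rate under $\mathcal F(P)$ lies between these two, which proves Theorem~\ref{thm:awgn} and the second-order optimality of QPSK. With $p=2P/B$, the same bounds give the rate of BPSK, whose second term is twice as large. The remaining assertion of Theorem~\ref{thm:psk}, on general zero-mean schemes, is proved in Appendix~\ref{app:first}. \done

\section{Proof of Theorem~\ref{thm:fading} and Theorem~\ref{thm:fpsk}}\label{sec:fading}

We apply the preceding calculations to (\ref{eq:realfading}), conditionally on the gain. The one new step is that the test channel also weakens the fading. Rates and exponents are measured per block, so the required exponent is $\zeta=zT_c/B$, and all values of $B$ are covered at once. Put
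\[
\mu=\frac1{1+tS},\qquad \psi(t)=\ln(1+tS)-stS\mu,\qquad g(t)=\frac st\big[\ln(1+tS)-\zeta\big].
\]
Differentiation gives, for $0<t\le1$,
\[
\psi'(t)=tS\mu(2+sS\mu)>0,\qquad g'(t)=\frac{\zeta-\psi(t)}{t^2}.
\]
Since $\psi(0)=0$ and $\psi(1/2)=z^*T_c/B>\zeta$, there is a unique $t_*\in(0,1/2)$ with $\psi(t_*)=\zeta$. It is the unique maximizer of $g$ on $(0,1]$. Write $s_*,\mu_*$ for the values of $s,\mu$ at $t_*$. We show that
\begin{equation}\label{eq:ftarget}
g(t_*)-Ss_*^3\mu_*^2\,p+O(p^2)
\end{equation}
is an upper bound on the rate per block of arbitrary codes, and a lower bound for antipodal signaling.

\subsection{The upper bound}

Under both $V_x$ and $G$, let the blocks be independent and let $h^2$ be exponential with mean $\mu$. Given $h$, use (\ref{eq:test}) in each coordinate, with $x$ and $p$ replaced by $hx$ and $h^2p$. The new law of $h$ has divergence $\mu-1-\ln\mu=\ln(1+tS)-tS\mu$ from the true law, and under it $\Ex_\mu h^4=2\mu^2$. By (\ref{eq:div})--(\ref{eq:l}), the two means in block $i$ are
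\begin{align}
\bar r_t&=S\,\Ex_\mu\big[h^2r_t(h^2p)\big]=Ss^2\mu-Ss^3(1+t)\mu^2p+O(p^2),\label{eq:rbar}\\
\bar\lambda_t&=\mu-1-\ln\mu+S\,\Ex_\mu\big[h^2\lambda_t(h^2p)\big]=\psi(t)+Ss^2t^2\mu^2p+O(p^2),\label{eq:lbar}
\end{align}
plus nonnegative multiples of $\|{\bf x}_i\|^2-kp$. The error terms are uniform in $t$. The multipliers are the same in every block, so the extra terms again have a nonpositive sum.

If ${\bf Z}$ is the standardized noise of the test channel in block $i$, both log-likelihood ratios in that block are
\begin{equation}\label{eq:llr}
O\big((1+h^2)(1+\|{\bf Z}\|^2)+h^2\|{\bf x}_i\|^2\big),
\end{equation}
with a constant independent of $N$ and of the codeword. Their variances are thus $O(1+\|{\bf x}_i\|^4)$. For bounded inputs, in particular under $\mathcal F^B_{W_c}(P)$, these add up to $O(N)$. (The remark below covers unbounded inputs.) By Lemma~\ref{lem:change}, every rate above $\bar r_t$ has exponent at most $\bar\lambda_t$.

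The function $\bar\lambda_t$ is continuous in $t$ and runs from $0$ to $\psi(1)>\zeta$. For small $p$, choose $t$ with $\bar\lambda_t=\zeta-p^2$, so that the maximum rate is at most $\bar r_t$. Then $\psi(t)=\zeta+O(p)$, whence $t=t_*+O(p)$. Substituting the value of $\zeta$ from (\ref{eq:lbar}) into the definition of $g$ gives $g(t)=Ss^2\mu-Ss^3t\mu^2p+O(p^2)$. Therefore, by (\ref{eq:rbar}),
\[
\bar r_t=g(t)-Ss^3\mu^2p+O(p^2)\le g(t_*)-Ss_*^3\mu_*^2\,p+O(p^2).
\]

\noindent{\bf Remark:} For unbounded inputs, a codeword has at most $2P\sqrt N$ blocks with $\|{\bf x}_i\|^2>\sqrt N$. In those blocks, let $h^2=\xi/N$ under $V_x$, with $\xi$ exponential of mean $1$, and leave $G$ unchanged. The log-likelihood ratios of the gain are then $\ln N+O(1+\xi)$, and $h^2\|{\bf x}_i\|^2\le2P\xi$ in (\ref{eq:llr}). Each such block contributes $O(\ln N)$ to the means, in place of a nonnegative amount, and $O(1)$ to the variances. The other blocks have $\sum\|{\bf x}_i\|^4\le2PN^{3/2}$. Hence Lemma~\ref{lem:change} applies with the same $A$ and $L$.

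\subsection{The lower bound}

Take $t=t_*$, and regard a block as one channel use with output $(h,{\bf y})$. Given $h$, the integral in (\ref{eq:rc}) factors over the $k$ antipodal coordinates, so
\[
e^{-E_o}=\Ex\exp\big(-Sh^2\gamma(h^2p)\big).
\]
For $u,v\ge0$ we have $|e^{-u}-e^{-v}(1+v-u)|\le(u-v)^2/2$. Apply this with $u=Sh^2\gamma(h^2p)$ and $v=tSh^2$. By Lemma~\ref{lem:cosh}, $v-u=\frac12Ss^2th^4p+O(h^6p^2)$. All moments of $h$ are finite, so
\[
e^{-E_o}=\Ex\Big[e^{-tSh^2}\big(1+\tfrac12Ss^2th^4p\big)\Big]+O(p^2)=\mu\big(1+Ss^2t\mu^2p\big)+O(p^2).
\]
By (\ref{eq:rc}), the exponent $\zeta$ is met at the rate
\[
\frac st(E_o-\zeta)=g(t)-Ss^3\mu^2p+O(p^2),
\]
which is (\ref{eq:ftarget}).

\subsection{BPSK and QPSK}

Multiply (\ref{eq:ftarget}) by the number $B/T_c$ of blocks per second, and put $p=P/(BW_c)$. With $\rho=t/s$, the function $(B/T_c)g(t)$ is the one maximized in (\ref{eq:f0}), and
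\[
s^3\mu^2=\frac1{(1+\rho)(1+\rho+\rho S)^2}.
\]
Since $SB/T_c=P$, we obtain (\ref{eq:f0}) and (\ref{eq:f1}) for QPSK, for unrestricted codes, and hence for $\mathcal F^B_{W_c}(P)$. For BPSK, $p$ is doubled and $S$ is unchanged, so only the second term changes, by a factor of two. This proves Theorems~\ref{thm:fading} and~\ref{thm:fpsk}. \done

\section{Conclusions}\label{sec:concl}

We have derived the wideband expansions of Wu and Srikant by matching one Gaussian test channel against one random-coding bound. The upper bound holds for all codes of the given power. The loss of BPSK has the same cause as in the capacity problem \cite{ver02}: it uses half of the real dimensions, at twice the signal-to-noise ratio. The restrictions $z<1/4$ and $z<z^*$ come from the condition $\rho\le1$ in the lower bound, and the argument does not determine the expansion for larger exponents.

\appendix

\section{The random-coding bound}\label{app:rc}

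We recall Gallager's proof \cite{gal65,gal68} of (\ref{eq:rc}). Draw $M$ codewords independently from a law $Q$ and decode by maximum likelihood. Given the transmitted word $x$ and the output $y$, Markov's inequality shows that a given competitor is at least as likely as $x$ with probability at most $\Ex_QW_X(y)^s/W_x(y)^s$. Apply the union bound and $\min(1,u)\le u^\rho$, and average over $x$ and $y$. Since $1-s\rho=s$, some code has
\[
P_e\le(M-1)^\rho\int\big(\Ex_QW_X(y)^s\big)^{1+\rho}dy.
\]
Let $q$ be the finitely supported input law, and let $Q$ be the product $q^{\otimes\nu N}$ conditioned on the energy constraint. For large $N$ the conditioning event has probability at least $1/3$, by the central limit theorem or because the letters have constant energy. Hence $Q\le3q^{\otimes\nu N}$, the integral factors, and $P_e\le9e^{-N(\nu E_o-\rho R)}$.

\section{First-order optimality of zero-mean schemes}\label{app:first}

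Let $p=P/B$, and write the scaled input as $X\in\mathbb R^2$. Then $\Ex X=0$, $\Ex\|X\|^2=2p$ and $\max\|X\|\to0$, so $\Ex\|X\|^4=o(p)$. Take $t=\sqrt z$ and $\rho=t/s$. With ${\bf Z}$ standard normal in $\mathbb R^2$,
\[
e^{-E_o}=\Ex\,m^{1+\rho},\qquad m=\Ex_X\exp\big(s\langle X,{\bf Z}\rangle-\tfrac s2\|X\|^2\big).
\]
Let $X'$ be an independent copy of $X$. Integrating over ${\bf Z}$, and then using $e^u=1+u+O(u^2)$ for bounded $u$, gives
\begin{align*}
\Ex\,m&=\Ex\exp\big(-\tfrac{st}2\|X\|^2\big)=1-stp+o(p),\\
\Ex\,m^2&=\Ex\exp\big(s^2\langle X,X'\rangle-\tfrac{st}2(\|X\|^2+\|X'\|^2)\big)=1-2stp+o(p).
\end{align*}
By H\"older's inequality, $\Ex\,m^{1+\rho}\le(\Ex\,m)^{1-\rho}(\Ex\,m^2)^\rho$. Thus $E_o\ge(1+\rho)stp+o(p)=tp+o(p)$. Now (\ref{eq:rc}) with $\nu=B$ yields
\[
\tilde R(1/B)\ge\frac{P(t-z)}\rho+o(1)=P(1-\sqrt z)^2+o(1).
\]
The reverse inequality follows from Theorem~\ref{thm:awgn}. \done

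\end{document}
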